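\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\st}{{*}}
\newcommand{\case}[1]{\smallskip\noindent\textbf{#1}\ }

\title{Freeness is undecidable for three $3\times3$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no algorithm decides whether three upper triangular $3\times3$
matrices with nonnegative integer entries generate a semigroup freely. The same
holds for two $4\times4$ matrices with nonnegative integer entries. The previous
bounds were thirteen matrices in dimension three, and dimension $36$ for two
matrices.

Freeness of $k$ matrices of dimension $d$ is therefore undecidable for all
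$k\geq2$ and $d\geq3$, with the possible exception of $(k,d)=(2,3)$.
\end{abstract}

\section{Introduction}

A finite set of matrices generates a semigroup \emph{freely} if different
nonempty sequences of its elements always have different products. Let
$\Free(k,d)$ be the problem of deciding this property for $k$ given $d\times d$
matrices with nonnegative integer entries. For $k=1$ the problem is decidable
\cite{MS}. Klarner, Birget and Satterfield \cite{KBS} proved that freeness is
undecidable in dimension three (see \cite{BT} for a correction). The number of
matrices needed was brought to $18$ in \cite{CHK} and to $14$ in \cite{HHH}. The
best bounds we have found in the literature are due to Cassaigne and Nicolas.

\begin{thm}[\cite{CN}]
The problems $\Free(13+j,3)$, $\Free(7+j,6)$, $\Free(5+j,9)$, $\Free(4+j,12)$,
$\Free(3+j,18)$ and $\Free(2+j,36)$ are undecidable for every $j\geq0$.
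\end{thm}

The cases below these bounds are listed as open in \cite[Table 1]{CN}. We settle
all but one of those with $d\geq3$. The main result is the following.

\begin{thm}\label{main}
For every $k\geq3$, the problem $\Free(k,3)$ is undecidable, even for nonsingular
upper triangular matrices.
\end{thm}

One additional dimension saves one more generator.

\begin{thm}\label{pair}
The problem $\Free(2,4)$ is undecidable.
\end{thm}

Adding an identity block to each matrix, we obtain all higher dimensions.

\begin{cor}
If $k\geq2$, $d\geq3$ and $(k,d)\neq(2,3)$, then $\Free(k,d)$ is undecidable.
\end{cor}

We do not decide $\Free(2,3)$, and our method says nothing about dimension two.

The bounds quoted above rest on Paterson's representation of pairs of words by
$3\times3$ matrices \cite{Pat}. They start from a variant of the Post
correspondence problem, and the number of matrices depends on the number of pairs
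in its instances. We use the same kind of representation, but we let the image of
one letter $x$ reach beyond the space that the letter occupies. The digits that
stick out, called \emph{probes}, are added to the digits of the neighbouring
letters. The remaining letters are ordinary digits. An occurrence of $x$ then acts
as a single rewriting rule, which inserts a fixed block of digits, provided that a
few distant digits have prescribed values. The block contains a whole program, and
the data are stored in the distances between its copies. The idea of keeping many
instructions in one long word, read at different offsets, was used by Neary
\cite{Nea} for binary tag systems.

In Section \ref{peaks} we express the word problem of a group by insertions and
deletions of single letters. Section \ref{runs} translates these into operations
on a queue of integers. Sections \ref{probes} and \ref{relations} construct the
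matrices, and Section \ref{two} proves Theorem \ref{pair}.

\section{Preliminaries}

We write $\Gamma^*$ for the free monoid over an alphabet $\Gamma$, and $|W|_x$ for
the number of occurrences of a letter $x$ in a word $W$. Finite sequences of
integers are treated as words over $\Z$. The words $ST$ and $TS$ are
\emph{conjugate}.

By a \emph{polynomial} we mean an element of $\Z[X,X^{-1}]$. Its \emph{support} is
the set of exponents with a nonzero coefficient. If $b\geq2$ is an integer and all
coefficients of a nonzero polynomial $P$ have absolute value less than $b$, then
$P(b)\neq0$, because $b$ does not divide the lowest nonzero coefficient.

Let $K$ be a simplicial complex. For vertices $u$ and $v$, write $u\sim v$ if
$\{u,v\}$ is a simplex; this includes the case $u=v$. A \emph{walk} with $n\geq1$
steps is a sequence of vertices $v_0v_1\cdots v_n$ with $v_{i-1}\sim v_i$. An
\emph{elementary homotopy} replaces a factor $uvu'$ by $uu'$, or conversely, where
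$\{u,v,u'\}$ is a simplex. A closed walk based at $o$ is null-homotopic if and only
if it is obtained from the walk $oo$ by elementary homotopies
\cite[Section 3.6]{Spa}.

Our only source of undecidability is the theorem of Novikov and Boone
\cite{Nov,Boo}: there is a finitely presented group with undecidable word problem.
We need it in the following form.

\begin{lem}\label{complex}
There is a finite simplicial complex $K$ with a vertex $o$ such that
\begin{itemize}
\item[(A)] no algorithm decides whether a given closed walk based at $o$ is
null-homotopic;
\item[(B)] every closed walk with four steps is null-homotopic.
\end{itemize}
\end{lem}

\begin{proof}
Take a finite connected complex whose fundamental group has undecidable word
problem, and let $K$ be its barycentric subdivision. Then (A) holds. The vertices
of $K$ are the simplices of the original complex, and the simplices of $K$ are the
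chains with respect to inclusion.

Consider a walk $v_0v_1v_2v_3v_0$. If $v_0\sim v_2$ or $v_1\sim v_3$, the walk is
filled by two, possibly degenerate, triangles. Otherwise, up to a cyclic shift,
both $v_0$ and $v_2$ are contained in both $v_1$ and $v_3$. Then $v_0\cup v_2$ is a
vertex of $K$ comparable with all four, and the walk is filled by four triangles.
\end{proof}

For the rest of the paper we fix $K$, $o$, and a closed walk
$w=w_0w_1\cdots w_h$ based at $o$. Everything constructed below is computable from
$w$.

\section{Peaks}\label{peaks}

In this section we build a directed graph with two kinds of edges, and a rewriting
system associated with it. The graph has the following vertices, where $v$ runs
through the vertices of $K$ and $i\in\Z/2\Z$:
\begin{itemize}
\item \emph{left} vertices $(v,i)$ and $y_0,\dots,y_h$;
\item \emph{right} vertices $[v,i]$;
\item three further vertices $\st$, $p$ and $q$.
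\end{itemize}
The projection $\pi$ maps $(v,i)$ and $[v,i]$ to $v$, maps $y_j$ to $w_j$, and maps
$\st$ to $o$. It is not defined on $p$ and $q$.

The \emph{L-edges} are the pairs $u\to u'$ of distinct vertices such that $u$ is
left, $u'$ has the form $(v,i)$ or $[v,i]$, and $\pi(u)\sim\pi(u')$, together with
\[
\st\to y_0,\quad y_{j-1}\to y_j\ (1\leq j\leq h),\quad y_h\to p,\quad
\st\to q,\quad q\to p,\quad q\to\st .
\]
The \emph{R-edges} are the pairs $u\to u'$ of distinct vertices such that $u$ is
left or right, $u'$ is right, and $\pi(u)\sim\pi(u')$, together with
\[
y_0\to\st,\quad [o,0]\to\st,\quad y_j\to p\ (0\leq j\leq h),\quad
q\to p,\quad p\to\st .
\]
An edge may be of both kinds. We shall often use two properties, which are read off
the lists.
\begin{itemize}
\item[(E1)] No R-edge leaves $\st$, and no R-edge enters $q$ or any $y_j$.
\item[(E2)] The only vertex with an incoming R-edge and an outgoing L-edge is
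$\st$.
\end{itemize}

A \emph{peak} is a word $uvu'$ such that $u\to v$ is an L-edge and $v\to u'$ is an
R-edge. A \emph{move} replaces a factor $uvu'$ by $uu'$, or conversely, where $uvu'$
is a peak. A word is \emph{reachable} if it is obtained from $\st\st$ by a sequence
of moves.

\begin{lem}\label{reach}
\begin{itemize}
\item[(A)] In a reachable word, $\st$ occurs exactly at the two ends, each $y_0$ is
immediately preceded by $\st$, and each $y_j$, $j\geq1$, by $y_{j-1}$. The only
reachable word with two equal adjacent letters is $\st\st$.
\item[(B)] If $w$ is null-homotopic, then $\st q\st$ is reachable.
\item[(C)] If $w$ is not null-homotopic, then no reachable word contains $p$ or
$q$.
\end{itemize}
\end{lem}

\begin{proof}
(A) By (E1), the letter $\st$ is never inserted or deleted, and no letter is ever
inserted or deleted immediately before $y_j$. When $y_j$ itself is inserted, it
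follows the origin of the only L-edge entering it. Equal adjacent letters can only
arise from a peak $uvu$, and then $u=\st$ by (E2).

(B) Let $v_0\cdots v_n$ be a closed walk based at $o$. Its \emph{lift with cut} $c$,
where $0\leq c<n$, is the word
\[
\st\; y_0\,(v_1,1)\cdots(v_c,c)\;[v_{c+1},n-c-1]\cdots[v_n,0]\;\st .
\]
For $1\leq c<n$, the lifts with cuts $c$ and $c-1$ differ only in the letter
corresponding to $v_c$, and in both this letter is the middle of a peak. Hence all
lifts of a walk are connected by moves. If $\{v_{c-1},v_c,v_{c+1}\}$ is a simplex,
then deleting this letter yields a lift of the walk with $v_c$ omitted. The lift
$\st y_0[o,0]\st$ of $oo$ is reachable through $\st y_0\st$. Therefore all lifts of
null-homotopic walks are reachable.

Start from the lift of $w_0\cdots w_ho$ with cut $0$. For $j=1,\dots,h$, delete the
letter corresponding to $w_j$ and insert $y_j$ in its place. Then delete $[o,0]$,
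and continue by
\[
\st y_0\cdots y_h\st,\quad \st y_0\cdots y_hp\st,\quad
\st y_0\cdots y_{h-1}p\st,\quad\dots,\quad \st p\st,\quad \st qp\st,\quad \st q\st .
\]

(C) Consider a sequence of moves from $\st\st$ in which neither $p$ nor $q$ appears.
Any two adjacent letters are equal, or form an edge, or are the ends of a peak
avoiding $p$ and $q$. Their projections are thus joined by a walk with two steps.
Concatenating these walks, we assign to each word a closed walk based at $o$. By
Lemma \ref{complex}(B), its homotopy class does not depend on the choices. A move
at a peak $uvu'$ preserves the class, since we may choose $\pi(u)\pi(v)\pi(u')$ for
the factor $uu'$. So the class is always trivial.

The letter $q$ can only be inserted next to $p$, so $p$ has to appear first. It must
be inserted between $y_h$ and $\st$, that is, by (A), into the word
$\st y_0\cdots y_h\st$. The class of this word is the class of $w$, a contradiction.
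\end{proof}

\section{Runs}\label{runs}

We now replace letters by numbers. Assign distinct powers of four $\nu(u)$ to the
vertices of the graph, and put $\delta(u,v)=\nu(v)-\nu(u)$. A sum of at most three
values of $\nu$ determines its summands. In particular, a nonzero number
$\delta(u,v)$ determines $u$ and $v$. Moreover, let
\[
\delta(u_1,v_1)+\delta(u_2,v_2)=\delta(u,v),
\]
where all three terms are nonzero. Then the multisets $\{v_1,v_2,u\}$ and
$\{u_1,u_2,v\}$ coincide, which leaves two possibilities:
\begin{align}
v_1=u_2\quad&\text{and}\quad (u,v)=(u_1,v_2),\qquad\text{or}\label{straight}\\
v_2=u_1\quad&\text{and}\quad (u,v)=(u_2,v_1).\label{swapped}
\end{align}
Let $L$ and $R$ be the sets of numbers $\delta(u,v)$ for which $u\to v$ is an L-edge
and an R-edge, respectively. Put
\[
s=\delta(\st,y_0),\qquad e=\delta(\st,q),\qquad L'=L\cup\{0\},\qquad
R'=R\cup\{0,e\}.
\]

\begin{lem}\label{numbers}
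\begin{itemize}
\item[(A)] We have $s,e,-e\in L$ and $-s\in R$, while $0\notin L\cup R$,
$e\notin R$, $-e\notin R'$ and $s-e\notin L'$.
\item[(B)] Neither $s$ nor $e$ belongs to $L'+R$.
\item[(C)] The only pair in $L\times R$ with sum zero is $(s,-s)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (A) is read off the lists of edges; note that $s-e=\delta(q,y_0)$. A
counterexample to (B) would give, directly or by \eqref{straight} and
\eqref{swapped}, an R-edge that enters $y_0$ or $q$, or leaves $\st$. This
contradicts (E1). A pair as in (C) comes from a peak $uvu$. By (E2) we have $u=\st$,
and then $v=y_0$.
\end{proof}

A \emph{piece} is a word over $\Z$ which is either a single integer, or a pair
$(l,r)\in L'\times R'$. For a pair $\sigma=(l,r)$ we put $l(\sigma)=l$ and
$r(\sigma)=r$. For a piece of length one we put $l(\sigma)=r(\sigma)=\bot$. Given
$r\in R'\cup\{\bot\}$ and $l\in L'\cup\{\bot\}$, we say that $r$ \emph{fits} $l$ if
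\begin{equation}\label{fit}
r=e\iff l=0,\qquad\text{and}\qquad r=0\implies l\in\{s,e\}.
\end{equation}

\begin{defn}\label{run}
A \emph{run} consists of pieces $\sigma_i$ and $\tau_i$, $0\leq i\leq n+1$, where
$n\geq0$, such that
\begin{itemize}
\item[(a)] $\sigma_0=(s,0)$, $\tau_0=(s)$, $\sigma_{n+1}=(-s)$ and
$\tau_{n+1}=(0,-s)$;
\item[(b)] for each $i$, the pieces $\sigma_i$ and $\tau_i$ have the same sum,
denoted by $g_i$;
\item[(c)] $\sigma_0\cdots\sigma_{n+1}=\tau_0\cdots\tau_{n+1}$, and
$\sigma_0\cdots\sigma_i$ is longer than $\tau_0\cdots\tau_i$ for $0\leq i\leq n$;
\item[(d)] $r(\sigma_i)$ fits $l(\sigma_{i+1})$ for $0\leq i<n$, and $r(\tau_i)$
fits $l(\tau_{i+1})$ for $0\leq i\leq n$.
\end{itemize}
\end{defn}

For $0\leq i\leq n$, define the \emph{queue} $Q_i$ by
$\sigma_0\cdots\sigma_i=\tau_0\cdots\tau_i\,Q_i$. The queues are nonempty, and
\[
Q_0=Q_n=(0),\qquad Q_{i-1}\,\sigma_i=\tau_i\,Q_i .
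\]
The \emph{difference word} of $u_0u_1\cdots u_j$ is
$(\delta(u_0,u_1),\dots,\delta(u_{j-1},u_j))$. A word over $\Z$ is \emph{good} if it
is conjugate to the difference word of a reachable word.

\begin{claim}\label{runyes}
If $w$ is null-homotopic, then there is a run in which $\sigma_n$ has length one and
all $g_i$ are values of $\delta$.
\end{claim}

\begin{proof}
Let $\tau_1=(0)$ and $\sigma_1=(s,-s)$. Then $Q_1$ is the difference word of
$\st y_0\st$. A step with $\sigma_i=\tau_i$ of length one rotates the queue. After
suitable rotations, an insertion is performed by a step $\tau_i=(l+r)$,
$\sigma_i=(l,r)$, and a deletion by a step $\tau_i=(l,r)$, $\sigma_i=(l+r)$, in both
cases with $(l,r)\in L\times R$. By Lemma \ref{reach}(B), we can reach the queue
$(-e,e)$ in this way. Finish by $\tau_n=(-e,e)$ and $\sigma_n=(0)$.

In condition (d), the number $r(\sigma_0)=0$ is followed by $s$, and $r(\tau_n)=e$
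is followed by $0$. In all other cases $r\in R\cup\{\bot\}$ is followed by
$l\in L\cup\{\bot\}$, and \eqref{fit} holds trivially.
\end{proof}

\begin{claim}\label{runno}
If $w$ is not null-homotopic, then there is no run.
\end{claim}

\begin{proof}
Suppose that a run exists. By Lemma \ref{reach}, no good word contains $e$, and a
good word other than $(0)$ has at least two terms, all nonzero. If such a word
begins with a piece of length two, then the piece lies in $L\times R$. It comes
from a peak, whose middle letter is not $\st$ by (E1). Replacing the piece by its
sum therefore yields a good word again.

Call an index $i\leq n$ \emph{regular} if $Q_i$ is good and neither $r(\sigma_i)$
nor $r(\tau_i)$ equals $e$. The index $0$ is regular. The index $n$ is not, since
$r(\tau_n)$ fits $0$. Let $i<n$ be the largest regular index.

By \eqref{fit}, neither $l(\sigma_{i+1})$ nor $l(\tau_{i+1})$ is zero. So if
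$\tau_{i+1}$ is a pair, then $Q_i\neq(0)$. In all cases we get $Q_i=\tau_{i+1}T$ for
some $T$, and $r(\tau_{i+1})\neq e$. With $g=g_{i+1}$, the word $gT$ is good, and
$Q_{i+1}=T\sigma_{i+1}$. Write $g=\delta(u,v)$, where $uv$ is the corresponding
factor of a reachable word. Since $i+1$ is not regular, $\sigma_{i+1}$ is a pair
$(l,r)$. Here $l=\delta(u_1,v_1)$ for an L-edge $u_1\to v_1$. There are three cases.

\case{1.} Let $g\neq0$ and $r\neq0$. Suppose first that $r=e=\delta(\st,q)$. Then
\eqref{straight} gives $v=q$. In \eqref{swapped} we have $u=\st$, and $q\to v$ is an
L-edge with $v\neq u$, so $v=p$. Both contradict Lemma \ref{reach}(C).

Hence $r=\delta(u_2,v_2)$ for an R-edge $u_2\to v_2$. If \eqref{swapped} holds, then
$u_1=v_2=\st$ by (E2). Thus $v\in\{y_0,q\}$ and $u\neq\st$, contrary to Lemma
\ref{reach}. If \eqref{straight} holds, then $uv_1v$ is a peak. So $Q_{i+1}$ is good
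and $i+1$ is regular, a contradiction.

\case{2.} Let $g\neq0$ and $r=0$. Then $u\to v$ is an L-edge with $u\neq q$, whence
$v\neq\st$. We have $Q_{i+1}=T\,g\,0$, so $i+1<n$. The word $Tg$ is good and has at
least two terms, so it begins with $\tau_{i+2}$. Therefore
$g_{i+2}=\delta(v,v')\neq0$, where $vv'$ is a factor of a reachable word.

By \eqref{fit}, $\sigma_{i+2}$ is a pair with first term $\delta(\st,v'')$, where
$v''\in\{y_0,q\}$. Since $v\neq\st$, its second term is nonzero, and the possibility
\eqref{straight} is excluded. Now \eqref{swapped} gives $v'=v''$, again contrary to
Lemma \ref{reach}.

\case{3.} Let $g=0$. Then $T$ is empty and $Q_{i+1}=\sigma_{i+1}=(l,-l)$. If
$-l\in R$, then $Q_{i+1}=(s,-s)$ by Lemma \ref{numbers}(C), and $i+1$ is regular.
Hence $Q_{i+1}=\sigma_{i+1}=(-e,e)$, and $i+1<n$.

The next two steps are forced. By \eqref{fit} we have $l(\sigma_{i+2})=0$, so
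$g_{i+2}\in R'$. As $-e\notin R'$, we get $\tau_{i+2}=(-e,e)$ and
$Q_{i+2}=\sigma_{i+2}=(0,0)$. In particular $i+2<n$. By \eqref{fit} again,
$\tau_{i+3}=(0,0)$ and $l(\sigma_{i+3})\in\{s,e\}$. Since $g_{i+3}=0$ and
$-e\notin R'$, we obtain $Q_{i+3}=\sigma_{i+3}=(s,-s)$. So $i+3$ is regular, a
contradiction.
\end{proof}

\section{Blocks and probes}\label{probes}

The next task is to enforce the conditions defining a run by addition of digits. Fix
an integer $N>3\max_u\nu(u)$, so that all values of $\delta$ have absolute value less
than $N/3$. Put
\[
M=1800N,\qquad H=2000N,\qquad z_j=2^{j+1}N\quad(1\leq j\leq6).
\]
The differences $z_j-z_i$, $i<j$, are pairwise distinct multiples of $4N$. Define
subsets of the interval $(-N,N)$ by
\[
E_1=E_2=L',\quad E_3=L\cup(L'+e-s),\quad E_4=E_3\cup\{0\},\quad E_5=E_6=-R'.
\]
Note that $0\notin E_3$, by Lemma \ref{numbers}(A). Let
\begin{align*}
C&=\sum_{j=1}^6\ \sum_{i\in E_j}X^{z_j+i},\\
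F&=X^{z_1}+X^{z_2}+(X^{z_3}+X^{z_4})(1+X^{e-s}),\\
G&=-(X^{z_3}+X^{z_4})X^{e}+X^{z_5}+X^{z_6}.
\end{align*}
The polynomial $X^aC$ is called the \emph{block at} $a$. For $r\in R'\cup\{\bot\}$
and $l\in L'\cup\{\bot\}$ put
\[
C_{r,l}=C-X^{-r}G-X^lF,
\]
where a term involving $\bot$ is omitted. All three terms are supported in
$(0,129N)$.

\begin{lem}\label{junction}
The coefficients of $C_{r,l}$ lie in $\{-1,0,1,2\}$. They all lie in $\{0,1\}$ if and
only if $r$ fits $l$.
\end{lem}

\begin{proof}
Near $z_1$, $z_2$, $z_5$ and $z_6$, each subtracted monomial cancels a monomial of
$C$. Near $z_j$, $j\in\{3,4\}$, measure exponents from $z_j$. We start from the
characteristic function of $E_j$, subtract one at the two distinct points $l$ and
$l+e-s$, and add one at $e-r$.

The points $l$ and $l+e-s$ belong to $E_j$, except for the point $l=0$ when $j=3$.
So the coefficient $-1$ appears exactly when $l=0$ and $r\neq e$.

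The coefficient $2$ appears exactly when $e-r$ belongs to $E_4=L'\cup(L'+e-s)$ and
nothing is subtracted there. For $r\in R$ we have $e-r\notin E_4$, by Lemma
\ref{numbers}(B). For $r=e$ the point $0$ is in $E_4$, and one is subtracted there
exactly when $l=0$, because $l\neq s-e$. For $r=0$ the point $e$ is in $E_4$, and one
is subtracted there exactly when $l\in\{e,s\}$.
\end{proof}

Fix $k\geq3$. Let $D=\{0,1,\dots,k-1\}\setminus\{2\}$ be the set of \emph{digits},
and let $\Gamma=D\cup\{x\}$. This alphabet has $k$ letters; for $k=3$ it is
$\{0,1,x\}$. For $t=1,2$ we assign to each $W\in\Gamma^*$ a length $\lambda_t(W)$ and
a polynomial $P_t(W)$. A digit $i$ has $\lambda_t(i)=1$ and $P_t(i)=i$. Further,
\begin{align*}
\lambda_1(x)&=2M, & P_1(x)&=X^M\bigl(X^{-H}F+X^HG\bigr),\\
\lambda_2(x)&=2M+2H, & P_2(x)&=X^M\bigl(X^{-H}F+X^HC+X^{3H}G\bigr),
\end{align*}
and
\begin{equation}\label{product}
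\lambda_t(UV)=\lambda_t(U)+\lambda_t(V),\qquad
P_t(UV)=P_t(U)+X^{\lambda_t(U)}P_t(V).
\end{equation}

If $W=W'xW''$, then $m=\lambda_1(W')+M$ is called a \emph{centre} of $W$. Distinct
centres are at least $2M$ apart. We have
\begin{equation}\label{decomp}
P_1(W)=\Delta+\sum_{m}\bigl(X^{m-H}F+X^{m+H}G\bigr),
\end{equation}
where $m$ runs through the centres, and the \emph{digit part} $\Delta$ has
coefficients in $D$. The intervals $[m-M,m+M)$ are disjoint subsets of
$[0,\lambda_1(W))$, and $\Delta$ is supported in the rest of this interval.
Conversely, any length, centres and digit part with these properties come from exactly
one word.

The monomials of $X^{m-H}F$ and of $X^{m+H}G$ are the \emph{left} and the \emph{right
probes} of $m$. Their distance from $m$ is between $1900N$ and $2128N$. Let $n_W(i)$
be the number of centres of $W$ not exceeding $i$.

\begin{lem}\label{transfer}
Let $W\in\Gamma^*$.
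\begin{itemize}
\item[(A)] The support of $P_1(W)$ has no point within distance $1400N$ of a centre.
\item[(B)] The polynomial $P_2(W)$ is obtained from $P_1(W)$ by replacing each $X^i$
with $X^{i+2Hn_W(i)}$, and adding, for the $j$-th centre $m$, the block at
$m+(2j-1)H$.
\item[(C)] All coefficients of $P_1(W)$ and $P_2(W)$ lie between $-1$ and $k+1$.
\end{itemize}
\end{lem}

\begin{proof}
A probe has distance at least $2M-2128N>1400N$ from every centre other than its own.
With \eqref{decomp}, this gives (A). It also shows that no centre lies between a
probe and its own centre. In passing from $P_1$ to $P_2$, the left probes of the
$j$-th centre are shifted by $2H(j-1)$, its right probes by $2Hj$, and a digit at $i$
by $2Hn_W(i)$. This proves (B). Each exponent carries at most one digit, one left
probe and one right probe, and the added blocks meet none of these. Hence (C).
\end{proof}

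Cut the support of a polynomial wherever two consecutive exponents differ by more
than $1400N$. The resulting summands are called \emph{islands}. By Lemma
\ref{transfer}, the islands of $P_2(W)$ are the shifted islands of $P_1(W)$ together
with the added blocks. No island of $P_1(W)$ has points on both sides of a centre
$m$. Moreover,
\begin{equation}\label{near}
\begin{aligned}
&\text{only the first island after $m$ can meet $(m,\,m+2800N]$,}\\
&\text{only the last island before $m$ can meet $[m-2800N,\,m)$.}
\end{aligned}
\end{equation}

The following lemma describes the neighbourhood of a block.

\begin{lem}\label{local}
Let $W\in\Gamma^*$, and let the block at $a$ be an island of $P_1(W)$.
\begin{itemize}
\item[(A)] If it is the first island after a centre $m$, then $m=a-H-r$ with
$r\in R'$.
\item[(B)] If it is the last island before a centre $m$, then $m=a+H+l$ with
$l\in L'$.
\item[(C)] There is at most one centre of each of these two kinds. If we put $r=\bot$
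or $l=\bot$ when the centre is missing, then $r$ fits $l$.
\end{itemize}
\end{lem}

\begin{proof}
Call the interval $(a+z_j-N,\,a+z_j+N)$ the $j$-th \emph{zone}. If two points lie in
zones and have distance $z_j-z_i>0$, then they lie in the $i$-th and the $j$-th zone,
by the choice of the numbers $z_j$.

(A) The only negative terms in \eqref{decomp} are right probes, and right probes of
distinct centres do not meet. Therefore, for every centre $m$, the points $m+H+z_5$
and $m+H+z_6$ are in the support of $P_1(W)$. In our situation they belong to the
block, by \eqref{near}. So they lie in the fifth and the sixth zone, and
$m+H-a\in E_6=-R'$.

(B) Let $i$ be one of the points $m-H+z_1$ and $m-H+z_2$. If $i$ is in the support of
$P_1(W)$, then it belongs to the block by \eqref{near}. Otherwise, the left probe at
$i$ is cancelled by a negative probe of some centre $m'$. The point $m'+H+z_6$ of the
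support then lies in $(i,i+128N)$, so it belongs to the block. By \eqref{near}, the
block is the first island after $m'$. Now (A) shows that $i$ lies in the third or the
fourth zone.

In any case, both points lie in zones. Their distance forces these to be the first
and the second zone. Hence both points belong to the block, and $m-H-a\in E_1=L'$.

(C) Uniqueness follows from (A) and (B), since distinct centres are at least $2M$
apart. By \eqref{near}, no other centre has a probe in $(a,a+129N)$. On this
interval, the digit part of $W$ is therefore $X^aC_{r,l}$. Since $D$ contains neither
$-1$ nor $2$, Lemma \ref{junction} shows that $r$ fits $l$.
\end{proof}

\section{Relations}\label{relations}

We say that $U,V\in\Gamma^*$ are \emph{equivalent} if $\lambda_t(U)=\lambda_t(V)$ and
$P_t(U)=P_t(V)$ for $t=1,2$. Equivalent words have the same number of centres, since
$\lambda_2(W)-\lambda_1(W)=2H|W|_x$. In this section we show that distinct equivalent
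words correspond to runs.

The \emph{gap} between consecutive blocks at $a$ and $a'$ is the number $a'-a-2H$.
Suppose that two consecutive islands of $P_1(W)$ are blocks. If there is no centre
between them, their gap is the same in $P_2(W)$. If there is a centre
$a+H+l=a'-H-r$, then their gap is $l+r$, and by Lemma \ref{transfer}(B) it is
replaced in $P_2(W)$ by the two gaps $l$ and $r$.

\begin{claim}\label{relyes}
If $w$ is null-homotopic, then there are two distinct equivalent words.
\end{claim}

\begin{proof}
Take the run from Claim \ref{runyes}. Put $a_{-1}=0$ and $a_i=a_{i-1}+2H+g_i$ for
$0\leq i\leq n+1$. Let $P$ be the sum of the blocks at $a_{-1},\dots,a_{n+1}$.

For each $i$ such that $\sigma_i$ is a pair, choose the centre
$m=a_{i-1}+H+l(\sigma_i)$. The interval $[m-M,m+M)$ lies between $a_{i-1}+129N$ and
$a_i$. Subtract the probes of all these centres from $P$. The block at $a_i$ becomes
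$X^{a_i}C_{r,l}$, where $r=r(\sigma_i)$ and $l=l(\sigma_{i+1})$, and a nonexistent
piece contributes $\bot$. Here $r$ always fits $l$. For $0\leq i<n$ this is condition
(d) of Definition \ref{run}, and for $i=-1,n,n+1$ the pair $(r,l)$ is $(\bot,s)$ or
$(\bot,\bot)$. By Lemma \ref{junction}, what remains of $P$ has coefficients in
$\{0,1\}$. Hence there is a word $U$ with the chosen centres such that $P_1(U)=P$ and
$\lambda_1(U)=a_{n+1}+129N$.

The pieces $\tau_i$ yield in the same way a word $V$ with $P_1(V)=P$ and
$\lambda_1(V)=\lambda_1(U)$. This time the pairs not covered by (d) are $(\bot,\bot)$
and $(-s,\bot)$.

Both $P_2(U)$ and $P_2(V)$ are sums of blocks, the first of them at $0$. Their
sequences of gaps are $\sigma_0\cdots\sigma_{n+1}$ and $\tau_0\cdots\tau_{n+1}$.
These are equal, so $P_2(U)=P_2(V)$, and $|U|_x=|V|_x$. Thus $U$ and $V$ are
equivalent. They are distinct, since only $U$ has a centre between the first two
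blocks.
\end{proof}

\begin{claim}\label{relno}
If there are two distinct equivalent words, then there is a run.
\end{claim}

\begin{proof}
Let $U\neq V$ be equivalent, and put $P=P_1(U)=P_1(V)$ and $P'=P_2(U)=P_2(V)$. If the
two words had the same centres, they would have the same digit part by
\eqref{decomp}, and would be equal. Let $\alpha$ be the least integer that is a centre
of exactly one of them, say of $U$. Let $\beta>\alpha$ be the least integer with
$n_U(\beta)=n_V(\beta)$. Then $\beta$ is a centre of $V$ and not of $U$, and
\begin{equation}\label{ahead}
n_U(i)>n_V(i)\qquad\text{for }\alpha\leq i<\beta .
\end{equation}
Put $n_0=n_V(\alpha)$ and $n_1=n_V(\beta)$, and consider the islands of $P'$ in the
interval
\[
J=[\alpha+2Hn_0,\ \beta+2Hn_1).
\]
Lemma \ref{transfer} describes them in two ways. In both descriptions they are the
shifted islands of $P$ lying between $\alpha$ and $\beta$, together with some added
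blocks. The added blocks come from the centres of $U$ in $[\alpha,\beta)$ in the
first description, and from the centres of $V$ in $(\alpha,\beta]$ in the second.

Suppose that some island of $P$ between $\alpha$ and $\beta$ is not a block, and take
the first one. In both descriptions it yields the first island in $J$ that is not a
block. But the two shifts differ by \eqref{ahead}, a contradiction. So all these
islands are blocks.

In the first description, the first block in $J$ is the one added for $\alpha$, at
$\alpha+H+2Hn_0$. All blocks added in the second description lie further to the
right. This block is therefore the shift of a block of $P$ at some $a_0>\alpha$,
which is the first one after $\alpha$. From $a_0+2Hn_V(a_0)=\alpha+H+2Hn_0$ we see
that $a_0=\alpha+H$, and that $V$ has no centre in $[\alpha,a_0]$. Symmetrically, the
last block of $P$ before $\beta$ is at $\beta-H$, and $U$ has no centre in
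$[\beta-H,\beta]$. Let
\[
\alpha+H=a_0<a_1<\dots<a_n=\beta-H
\]
be the positions of the blocks of $P$ between $\alpha$ and $\beta$.

For $1\leq i\leq n$, let $g_i$ be the gap between the blocks at $a_{i-1}$ and $a_i$.
By Lemma \ref{local}, the word $U$ has at most one centre between them, and such a
centre has the form $a_{i-1}+H+l=a_i-H-r$ with $(l,r)\in L'\times R'$. Put
$\sigma_i=(l,r)$ if the centre exists, and $\sigma_i=(g_i)$ otherwise. Define
$\tau_i$ in the same way from $V$, and define the pieces with indices $0$ and $n+1$
by condition (a) of Definition \ref{run}. Condition (b) is clear.

By Lemma \ref{local}(C), $\alpha$ is the only centre of $U$ in $[\alpha,a_0]$, and
$\beta$ is the only centre of $V$ in $[a_n,\beta]$. The two descriptions of the gaps
in $J$ thus give
\[
0\,\sigma_1\cdots\sigma_n=\tau_1\cdots\tau_n\,0 .
\]
For $0\leq i\leq n$, the length of $\sigma_0\cdots\sigma_i$ exceeds that of
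$\tau_0\cdots\tau_i$ by $n_U(a_i)-n_V(a_i)$, which is positive by \eqref{ahead}. This
proves (c).

Condition (d) is Lemma \ref{local}(C), applied to $U$ and the blocks at
$a_0,\dots,a_{n-1}$, and to $V$ and the blocks at $a_0,\dots,a_n$. It remains to
check the values at the two ends. The centre $\alpha=a_0-H$ of $U$ gives
$r=0=r(\sigma_0)$, and the centre $\beta=a_n+H$ of $V$ gives $l=0=l(\tau_{n+1})$.
Finally, suppose that $V$ has a centre $a_0-H-r$ with $r\in R'$. It does not lie in
$[\alpha,a_0]$, so it is smaller than $\alpha$, and is a centre of $U$ as well. This
is impossible, since its distance from $\alpha$ is less than $N$. Hence the value for
$V$ at the first block is $\bot=r(\tau_0)$.
\end{proof}

It remains to pass to matrices. Choose any integers $b_1,b_2>k+2$, and define
\[
\mu(W)=\begin{pmatrix}
b_1^{\lambda_1(W)} & 0 & b_1^H\,P_1(W)(b_1)\\
0 & b_2^{\lambda_2(W)} & b_2^H\,P_2(W)(b_2)\\
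0&0&1
\end{pmatrix}.
\]
By \eqref{product}, $\mu$ is a morphism. The polynomial $X^HP_t(x)$ has no negative
exponents, its coefficients lie in $\{-1,0,1\}$, and its leading coefficient is $1$.
So the images of the letters are $k$ distinct nonsingular upper triangular matrices
with nonnegative integer entries.

By Lemma \ref{transfer}(C), the coefficients of $P_t(U)-P_t(V)$ have absolute value at
most $k+2$. Therefore $\mu(U)=\mu(V)$ if and only if $U$ and $V$ are equivalent.
Claims \ref{runno}, \ref{relyes} and \ref{relno} now give
\begin{equation}\label{reduction}
\text{$\mu$ is injective}\iff\text{$w$ is not null-homotopic.}
\end{equation}
In view of Lemma \ref{complex}(A), this proves Theorem \ref{main}.

\section{Two matrices}\label{two}

To reduce the number of generators, one encodes them by words over a smaller alphabet
and lets additional coordinates do the decoding. In \cite{CN} this multiplies the
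dimension. For our matrices a single additional coordinate is enough, because the
bases $b_1$ and $b_2$ can be chosen independently.

\begin{proof}[Proof of Theorem \ref{pair}]
Let $k=3$, and put $c_t=2\lambda_t(x)-3$ for $t=1,2$. Define
\[
\theta_1=2^{c_2},\qquad \theta_2=2^{c_1},\qquad \kappa=2^{c_1c_2},\qquad
b_t=\theta_t^2 .
\]
Then $\theta_t^{c_t}=\kappa$, that is, $b_t^{\lambda_t(x)}=\kappa\,\theta_t^3$ for
both values of $t$. Let $\mu$ be the morphism given by these bases, and let $\xi$ be
the last column of $\mu(x)$. Consider the $4\times4$ matrices
\[
A=\begin{pmatrix}\theta_1&0&0&0\\0&\theta_2&0&0\\0&0&0&1\\0&0&1&0\end{pmatrix},
\qquad
B=\begin{pmatrix}\kappa\,\mu(1)&\xi\\0&0\end{pmatrix}.
\]
Let $E$ be the space of column vectors with last coordinate zero. It contains the
image of $B$, it is invariant under $AA$, $B$ and $BA$, and
\[
AA|_E=\mu(0),\qquad B|_E=\kappa\,\mu(1),\qquad BA|_E=\mu(x).
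\]
Define a morphism $\varphi$ from $\Gamma^*$ to the words in the symbols $A$ and $B$
by $\varphi(0)=AA$, $\varphi(1)=B$ and $\varphi(x)=BA$. It is injective, since none of
the three words is a suffix of another. Its image contains every word $BA^j$, hence
every word beginning with $B$. The product $\varphi(W)$ acts on $E$ as
$\kappa^{|W|_1}\mu(W)$.

Suppose that $\mu(U)=\mu(V)$ with $U\neq V$. Then $|U|_x=|V|_x$, and evaluating
$P_1(U)=P_1(V)$ at $X=1$ gives $|U|_1=|V|_1$. So the products $\varphi(U)$ and
$\varphi(V)$ agree on $E$, and the distinct words $\varphi(U)B$ and $\varphi(V)B$
have the same product.

Conversely, suppose that two distinct words in $A$ and $B$ have the same product.
Prefixing both with $B$, we obtain words $\varphi(U)$ and $\varphi(V)$ with
$U\neq V$ and $\kappa^{|U|_1}\mu(U)=\kappa^{|V|_1}\mu(V)$. The lower right entries
show that the two scalars are equal, whence $\mu(U)=\mu(V)$.

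Thus $A$ and $B$ generate a semigroup freely if and only if $\mu$ is injective. By
\eqref{reduction} and Lemma \ref{complex}(A), this is undecidable.
\end{proof}

\end{document}
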